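\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Petrie's Conjecture for Circle Actions of Large Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrie conjectured that a homotopy $\C P^n$ with a non-trivial circle action has standard Pontryagin classes. Hattori proved this for actions preserving a stably complex structure with $c_1=\pm(n+1)x$. For actions with isolated fixed points, we show that $c_1=\kappa x$ with $|\kappa|\geq\eps n$ suffices, for any fixed $\eps>0$ and all large $n$. This follows from a criterion for smooth actions that needs no complex structure. The criterion also gives the conjecture in large dimensions whenever the sum of the tangent weights at each fixed point is at least $\eps$ times its value in the linear model.
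\end{abstract}

\maketitle

\section{Introduction}

This paper uses equivariant index theory to study circle actions on a \emph{cohomology $\C P^n$}, that is, a closed smooth manifold $X$ with $H^*(X;\Z)=\Z[x]/(x^{n+1})$ and $\deg x=2$. Petrie's conjecture \cite{Petrie} predicts that if $X$ is homotopy equivalent to $\C P^n$ and admits a non-trivial smooth circle action, then $p(X)=(1+x^2)^{n+1}$.

The conjecture holds for $n\leq4$ \cite{Dejter,James} and for actions with at most four fixed components \cite{Masuda}. It also holds for effective actions of tori of rank greater than $(n+1)/4$ \cite{DW}, and for certain $\mathrm{Pin}(2)$-actions when $n<12$ \cite{Dessai}. For its symplectic counterpart see \cite{Tolman,Li}. The result closest to ours is Hattori's \cite{Hat}: the conjecture holds if the action preserves a stably complex structure with $c_1=\pm(n+1)x$. Guo, Mathai and Wang \cite[Section 7]{GMW} derive from it an analogue of the conjecture for proper actions, under the same hypothesis on $c_1$. Our aim is to relax this hypothesis.

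Suppose that the fixed points $p_0,\dots,p_n$ are isolated. Lift the action to the line bundle $H$ with $c_1(H)=x$. Its weights $a_0,\dots,a_n$ at the fixed points are the \emph{Hopf weights}. Let $w_{i1},\dots,w_{in}>0$ be the tangent weights at $p_i$, and put $w_i=\sum_jw_{ij}$. We say that the action has \emph{index at least $\kappa$} if there is $c\in\R$ with
\[
w_i\geq\kappa\,|a_i-c|\qquad\text{for all }i.
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0(\eps)$ with the following property. Let $X$ be a cohomology $\C P^n$ with $n\geq n_0(\eps)$, carrying a smooth circle action with isolated fixed points and index at least $\eps n$. Then $p(X)=(1+x^2)^{n+1}$.
\end{theorem}

There are two natural sources of such actions, discussed in Section \ref{sec:app}. First, an invariant stably complex structure with $c_1=\kappa x$ gives index at least $|\kappa|$. So for isolated fixed points and large $n$, the theorem extends Hattori's from the extreme values $\kappa=\pm(n+1)$ to all but $o(n)$ values of $\kappa$. Second, Petrie's work gives $w_i\leq\sum_j|a_i-a_j|$, with equality for linear actions. The theorem applies as soon as this inequality is sharp up to some fixed factor.

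Theorem \ref{thm:main} does not settle Petrie's conjecture. It leaves open actions of index $o(n)$, actions with non-isolated fixed points, and small dimensions.

Hattori's argument finds about $\kappa$ zeros of the polynomial $k\mapsto\langle e^{kx}\hat A(X),[X]\rangle$. This polynomial has degree $n$, so the zeros determine it only in the extreme case. We twist the Dirac operator by polynomials in the tangent bundle as well, and read the resulting vanishing as a Cayley--Bacharach condition on the fixed points.

Section \ref{sec:data} collects the consequences of the fixed point formula that we need. Section \ref{sec:models} shows that it suffices to express the tangent representation, at most of the fixed points, as one Laurent polynomial in $H$ of degree less than $6$. Section \ref{sec:conc} finds such a polynomial when almost all Hopf weights lie in one short interval. Section \ref{sec:disp} finds one in the remaining case.

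Several classical ideas enter Section \ref{sec:disp}. That Cayley--Bacharach sets lie on curves of low degree is a well-known principle \cite{EGH,LU}. The spreading of singularities under $h\mapsto h^m$ is familiar from Mahler equations (cf.\ \cite{SS}). Lemma \ref{lem:ode} is related to Mahler's approximations to powers of the logarithm \cite{Mahler}. We prove the versions that we use.

\tableofcontents

\section{Fixed Point Data and Twisted Dirac Operators}\label{sec:data}

We fix $0<\eps\leq1$ and an action as in Theorem \ref{thm:main}, and we take $n$ large. The constants in $O(\cdot)$ and $\gg$ depend only on $\eps$, and $o(\cdot)$ refers to $n\to\infty$ with $\eps$ fixed.

\subsection{The Fixed Point Formula}

There are $\chi(X)=n+1$ fixed points, and the action lifts to $H$ by \cite{HY}. Orient $X$ so that $\langle x^n,[X]\rangle=1$. The ring $H^*_{S^1}(X;\Q)$ is generated by $u=c_1^{S^1}(H)$ and the generator $z$ of $H^2(BS^1)$, and $u$ restricts to $a_iz$ at $p_i$. Localising $\prod_{j\neq i}(u-a_jz)$ as in \cite{AB} gives
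\[
\prod_jw_{ij}=|\pi_i|,\qquad\text{where }\pi_i=\prod_{j\neq i}(a_i-a_j),
\]
and shows that $\sgn\pi_i$ is the orientation sign of $p_i$. In particular the $a_i$ are distinct.

Put $L=\max a_i-\min a_i$. Replacing $c$ by the nearest integer in $[\min a_i,\max a_i]$ at most doubles each $|a_i-c|$. After halving $\eps$ and changing the lift to $H$, we may therefore assume that
\begin{equation}\label{eq:hyp}
|a_i|\leq L\qquad\text{and}\qquad w_i\geq\eps n|a_i|\qquad\text{for all }i.
\end{equation}

Let $W_i$ be the multiset $\{\pm w_{i1},\dots,\pm w_{in}\}$. The character of $TX\otimes\C$ at $p_i$ is
\[
\tau_i(t)=\sum_{y\in W_i}t^y,\qquad t=e^z.
\]
The equivariant Chern character of $TX\otimes\C$ is represented by a series $\chi(u,z)\in\Q[[u,z]]$, and $\chi(a_iz,z)=\tau_i$. Comparing terms of degree $k$, we see that
\begin{equation}\label{eq:moments}
\sum_{y\in W_i}y^k\ \text{ is the value at $a_i$ of a fixed polynomial of degree at most }k.
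\end{equation}

Choose $\sigma\in\{0,\frac12\}$ with $2\sigma\equiv n+1\pmod 2$. Then $X$ has a $\mathrm{Spin}^c$-structure with determinant line $H^{2\sigma}$. We double the speed of the action, so that it lifts to this structure and all weights are even. This preserves \eqref{eq:hyp}. Put
\[
e_i=\sgn(\pi_i)\,t^{-\sigma a_i}\prod_j\bigl(t^{w_{ij}/2}-t^{-w_{ij}/2}\bigr).
\]
For $E\in K_{S^1}(X)$ with character $E_i$ at $p_i$, the equivariant index of the Dirac operator twisted by $E$ is, by \cite{AS},
\begin{equation}\label{eq:index}
\sum_{i=0}^n\frac{E_i}{e_i}\in\Z[t,t^{-1}].
\end{equation}
Part (a) of the next lemma is due to Petrie \cite{Petrie}.

\begin{lemma}\label{lem:petrie}
\begin{enumerate}
\item[(a)] For every $m\geq1$, we have $\#\{j:m\mid w_{ij}\}\leq\#\{j\neq i:m\mid a_j-a_i\}$. Moreover $w_i\leq\sum_j|a_i-a_j|$.
\item[(b)] Every weight $w$ at $p_i$ has a \emph{partner}: an index $j\neq i$ such that $w\mid a_j-a_i$ and $W_j\equiv W_i\pmod w$ as multisets.
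\end{enumerate}
In particular a weight $w$ is at most $L$, and occurs at most $L/w$ times at a given fixed point.
\end{lemma}

\begin{proof}
For (a), take $E=\prod_{j\neq i}(H-t^{a_j})$ in \eqref{eq:index}. Then $E_i/e_i$ is a non-zero Laurent polynomial. Compare the orders of $E_i$ and $e_i$ at a primitive $m$-th root of unity, and compare their lengths, that is, highest minus lowest exponent.

For (b), let $\zeta$ be a primitive $w$-th root of unity. If $j$ is not a partner, then some $E^j$ among $H$ and the Adams operations $\psi^m(TX\otimes\C)$ satisfies $E^j_j(\zeta)\neq E^j_i(\zeta)$. If there were no partner, then for $E=\prod_{j\neq i}(E^j-E^j_j(t))$ the sum \eqref{eq:index} would have a single non-zero term. That term has a pole at $\zeta$, which is impossible.
\end{proof}

\subsection{Overview of the Proof}

Let $\Omega=\bigcup_N\C((z^{1/N}))$ be the field of Puiseux series. It is algebraically closed and contains $t=e^z$.

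\begin{definition}
A \emph{Laurent model} on a set $S\subseteq\{0,\dots,n\}$ with $|S|\gg n$ is a sum
\[
R(u)=\sum_\lambda c_\lambda e^{\lambda u},\qquad c_\lambda\in\Omega,\quad\lambda\in\tfrac1q\Z,\quad|\lambda|\leq\sqrt n,\quad q=O(1),
\]
such that $\tau_i=R(a_iz)$ for all $i\in S$. The $\lambda$ with $c_\lambda\neq0$ are its \emph{slopes}.
\end{definition}

We shall see that the $c_\lambda$ have no pole at $z=0$, and we write $\gamma_\lambda=c_\lambda(0)$. We call the model \emph{good} if
\begin{itemize}
\item $|S|\geq n-\eps n/2$,
\item every slope has absolute value less than $6$, and
\item the $\gamma_\lambda$ are integers with $|\gamma_\lambda|\leq n^2$.
\end{itemize}

For $\eta>0$, call the Hopf weights \emph{$\eta$-concentrated} if some interval of length $\eta L$ contains all but at most $\eta n$ of them. Theorem \ref{thm:main} follows at once from the next three statements.

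\begin{proposition}\label{prop:reduce}
If a good Laurent model exists, then $p(X)=(1+x^2)^{n+1}$.
\end{proposition}

\begin{proposition}\label{prop:conc}
There is $\eta=\eta(\eps)>0$ such that a good Laurent model exists if the Hopf weights are $\eta$-concentrated.
\end{proposition}

\begin{proposition}\label{prop:disp}
For this $\eta$, a good Laurent model also exists if the Hopf weights are not $\eta$-concentrated.
\end{proposition}

\section{Laurent Models and Pontryagin Classes}\label{sec:models}

Let $\pm x_1,\dots,\pm x_n$ be the formal roots of $TX\otimes\C$. For even $k$ with $0<k\leq n$, define the integer $s_k$ by $\sum_jx_j^k=s_kx^k$. We often use that a non-zero sum of $m$ exponentials vanishes at $0$ to order less than $m$.

\begin{lemma}\label{lem:special}
For a Laurent model on $S$, no $c_\lambda$ has a pole at $z=0$. Moreover $\gamma_{-\lambda}=\gamma_\lambda$, and
\[
s_k=\sum_{\lambda>0}\gamma_\lambda\lambda^k\qquad\text{for even $k$ with }0<k<|S|.
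\]
Equivalently,
\begin{equation}\label{eq:Ahat}
\hat A(X)\equiv\prod_{\lambda>0}\Bigl(\frac{\lambda x/2}{\sinh(\lambda x/2)}\Bigr)^{\gamma_\lambda}\pmod{x^{|S|}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu\geq0$ be minimal such that no $z^\nu c_\lambda$ has a pole. The series $z^\nu(R-\chi)\in\C[[z^{1/N},u]]$ vanishes at $u=a_iz$ for $i\in S$, so it is divisible by $\prod_{i\in S}(u-a_iz)$. Its restriction to $z=0$ is therefore divisible by $u^{|S|}$.

If $\nu>0$, this restriction is a non-zero sum of $O(\sqrt n)$ exponentials, which is impossible. So $\nu=0$, and $\chi(u,0)\equiv\sum\gamma_\lambda e^{\lambda u}\pmod{u^{|S|}}$. The left side is even modulo $u^{n+1}$, so the same count gives $\gamma_{-\lambda}=\gamma_\lambda$. Now compare coefficients.
\end{proof}

\begin{lemma}\label{lem:arith}
Suppose that the $\gamma_\lambda$ of a Laurent model are integers with $|\gamma_\lambda|\leq n^2$.
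\begin{enumerate}
\item[(a)] We have $\sum_{\lambda>0}\gamma_\lambda=n+1$.
\item[(b)] If all slopes are $O(1)$, then $\gamma_\lambda=0$ for $\lambda\notin\Z$.
\item[(c)] If all slopes have absolute value less than $6$, then $\gamma_\lambda=0$ for all positive $\lambda\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an odd prime $p\leq n$, the reduction of $s_{p-1}x^{p-1}$ is the first mod $p$ Wu class. It is determined by $H^*(X;\mathbb F_p)$ with its Steenrod operations \cite[\S19]{MS}, so $s_{p-1}\equiv n+1\pmod p$. If $q\sqrt n<p<|S|$, every non-zero slope is a $p$-adic unit, and we obtain $\sum_{\lambda>0}\gamma_\lambda\equiv n+1\pmod p$. Both sides are $O(n^3)$, while the product of these primes exceeds $n^4$.

For (b) and (c) we use the following observation. Let $\alpha_1,\dots,\alpha_m$ be distinct algebraic numbers that do not depend on $n$. Let $m_l=O(n^2)$ be integers such that $\sum_lm_l\alpha_l^k\in\Z$ for $1\leq k\leq K$, where $K\gg n$. If $\alpha_1$ is not an algebraic integer, then $m_1=0$.

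Indeed, choose a $p$-adic absolute value with $|\alpha_1|_p>1$. Combining $m$ consecutive sums with the coefficients of $\prod_{l>1}(T-\alpha_l)$ gives $|m_1|_p\,|\alpha_1|_p^{K-m}=O(1)$. This is impossible if $m_1\neq0$, since then $|m_1|_p\geq1/|m_1|$.

(b) Apply the observation to the numbers $\lambda^2$ and the sums $s_{2k}$.

(c) Put $h=e^x$ and $v=h-1$. The coefficient of $v^{n-k}$ in
\[
\psi(v)=h^{\sigma-1}\hat A(X)(v/x)^{n+1}
\]
is the index of the Dirac operator twisted by $(H-1)^k$, hence an integer. Since $\psi(0)=1$, the series $\psi'/\psi$ is integral modulo $v^n$. By (a), (b) and \eqref{eq:Ahat},
\[
\psi\equiv h^\nu\prod_{\lambda=2}^5\Bigl(\frac{h^\lambda-1}{\lambda(h-1)}\Bigr)^{-\gamma_\lambda}\pmod{v^{|S|}},\qquad\text{with }2\nu\in\Z.
\]
Put $m_\zeta=\sum_{\lambda>0,\ \zeta^\lambda=1}\gamma_\lambda$ for each root of unity $\zeta$ of order $2,3,4$ or $5$. Expanding $\psi'/\psi$ shows that $\sum_\zeta2m_\zeta(1-\zeta)^{-k}\in\Z$ for $1\leq k<|S|$. These orders are prime powers, so no $(1-\zeta)^{-1}$ is an algebraic integer. Hence every $m_\zeta$ vanishes, and so do $\gamma_5,\gamma_4,\gamma_3$ and $\gamma_2$.
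\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
By the two lemmas, $\hat A(X)$ agrees with $\hat A_0=\bigl((x/2)/\sinh(x/2)\bigr)^{n+1}$ modulo $x^{|S|}$. So the polynomial
\[
P(k)=\bigl\langle e^{kx}(\hat A(X)-\hat A_0),[X]\bigr\rangle
\]
has degree at most $\eps n/2$.

Let $k\in\sigma+\Z$ with $|k|<\eps n/2$. We argue as in \cite{AH,Hat}. By \eqref{eq:hyp}, each term of \eqref{eq:index} for $E=H^{k-\sigma}$ tends to zero as $t\to0$ and as $t\to\infty$. So this index vanishes. The corresponding index on $\C P^n$ is $\binom{k+(n-1)/2}{n}=0$. Thus $P$ has at least $\eps n-1$ zeros and vanishes identically. Therefore $\hat A(X)=\hat A_0$, and this determines $p(X)$.
\end{proof}

\section{Concentrated Hopf Weights}\label{sec:conc}

In this section we prove Proposition \ref{prop:conc}. The model is read off from the tangent representation at an extreme fixed point. We take $\eta$ small in terms of $\eps$. The implied constants do not depend on $\eta$.

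Fix an interval of length $\eta L$ containing all but at most $\eta n$ Hopf weights. Call $j$ \emph{inner} if $a_j$ lies in it, and \emph{outer} otherwise. Lemma \ref{lem:petrie}(a) and \eqref{eq:hyp} give
\begin{equation}\label{eq:inner}
w_j\leq2\eta nL,\qquad|a_j|\leq2\eta L/\eps\qquad\text{for inner }j.
\end{equation}
After renumbering, and replacing $x$ by $-x$ if necessary, the smallest Hopf weight is $a_0=-b$ with $L/2\leq b\leq L$.

For an integer $d\geq1$, let $S_d$ be the set of inner $j$ such that $(a_j-a_0)/d$ is an integer and $W_j\equiv W_0$ modulo this integer.

Since $w_0\geq\eps nL/2$, at least $\eps n/4$ weights at $p_0$ are $\geq\eps L/4$. Each of them equals $(a_j-a_0)/d$ for a partner $j$ and some $d\leq4/\eps$. A given $j$ is a partner of at most $16/\eps^2$ of them. Hence
\begin{equation}\label{eq:Sd}
|S_d|\geq\eps^4n/512
\end{equation}
for some $d\leq4/\eps$.

\begin{lemma}\label{lem:star}
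Let $d\leq4/\eps$ satisfy \eqref{eq:Sd}. For $y\in W_0$, let $k(y)$ be an integer nearest to $yd/b$, and put $\ell_y(a)=y-k(y)(a-a_0)/d$. Let $\cL$ be the set of affine functions
\[
a\longmapsto\frac{a_l-a}{d'}-k'\,\frac{a-a_0}{d},\qquad l\text{ outer},\quad0<|d'|\leq100/\eps,\quad|k'|\leq3d,
\]
with $d',k'\in\Z$. Then there are integers $\mu_\ell=O(1)$ such that
\[
\tau_j=\sum_{y\in W_0}t^{\ell_y(a_j)}+\sum_{\ell\in\cL}\mu_\ell\,t^{\ell(a_j)}\qquad\text{for all }j\in S_d.
\]
\end{lemma}

\begin{proof}
Let $j\in S_d$ and $w=(a_j-a_0)/d$. Then $w\geq\eps L/10$. Since $|k(y)|\leq2d$, we also have $|\ell_y(a_j)|\leq0.6\,w$ by \eqref{eq:inner}. There is a bijection $y\mapsto y'$ from $W_0$ to $W_j$ with $y'\equiv\ell_y(a_j)\pmod w$.

If $|y'|\leq w/10$, then $y'=\ell_y(a_j)$. Otherwise $|y'|>\eps L/100>\eta L$. In that case $y'=(a_l-a_j)/d'$ with $l$ outer and $|d'|\leq100/\eps$, and $\ell_y(a_j)=y'-k'w$ with $|k'|\leq3d$. Each such $y'$ has multiplicity at most $100/\eps$.

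Regard $\tau_j-\sum_yt^{\ell_y(a_j)}$ as a signed measure $\delta_j$ on the exponents. We have shown that $\delta_j$ is supported on the values $\ell(a_j)$, $\ell\in\cL$, with integer masses of size $O(1)$. By \eqref{eq:moments}, its $k$-th moment is $m_k(a_j)$ for a fixed polynomial $m_k$ of degree at most $k$.

For $\ell\in\cL$ put $P_\ell(a,y)=\prod_{\ell'\in\cL\setminus\{\ell\}}(y-\ell'(a))$. Let $g_\ell(a)$ be obtained from $P_\ell$ by replacing each $y^k$ with $m_k(a)$. Then
\[
g_\ell(a_j)=\delta_j(\{\ell(a_j)\})\,P_\ell(a_j,\ell(a_j))\qquad(j\in S_d).
\]
Both $g_\ell(a)$ and $P_\ell(a,\ell(a))$ have degree less than $|\cL|=O(\eta n)$. The mass on the right takes $O(1)$ values. For small $\eta$, one value $\mu_\ell$ is thus taken at least $|\cL|$ times, and so $g_\ell(a)=\mu_\ell P_\ell(a,\ell(a))$ identically.

Over $\Q(a)$, the $P_\ell$ form a basis of the polynomials in $y$ of degree less than $|\cL|$. It follows that $m_k(a)=\sum_\ell\mu_\ell\,\ell(a)^k$ for $k<|\cL|$. A measure on a given set of at most $|\cL|$ points is determined by these moments, which proves the lemma.
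\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Lemma \ref{lem:star} gives a Laurent model on $S_d$ whose slopes are $O(1)$. Its $\gamma_\lambda$ are integers, and
\[
\gamma_\lambda=\#\{y\in W_0:k(y)=-d\lambda\}+O(\eta n).
\]
By Lemma \ref{lem:arith}(a) and (b), $k(y)$ is a non-zero multiple of $d$ for all but $O(\eta n)$ elements $y\in W_0$.

Fix $j\in S_d$ and put $w=(a_j-a_0)/d$. By \eqref{eq:inner}, only $O(\eta n)$ elements of $W_j$ exceed $w/10$ in absolute value. So $|\ell_y(a_j)|\leq w/10$ for all but $O(\eta n)$ elements $y$. Since $y=k(y)w+\ell_y(a_j)$, all but $O(\eta n)$ weights at $p_0$ are at least $0.8\,b$.

Only $O(\eta n)$ of these weights divide $a_l-a_0$ for some outer $l$. Each of the others has an inner partner $j$, and must then equal $a_j-a_0$. It has multiplicity one by Lemma \ref{lem:petrie}(a). Hence $|S_1|\geq n-O(\eta n)\geq n-\eps n/2$ for small $\eta$.

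Now apply Lemma \ref{lem:star} with $d=1$. The resulting model on $S_1$ has slopes of absolute value at most $4$, so it is good.
\end{proof}

\section{Dispersed Hopf Weights}\label{sec:disp}

We now fix $\eta=\eta(\eps)$, assume that the Hopf weights are not $\eta$-concentrated, and prove Proposition \ref{prop:disp}.

\subsection{A Vanishing Theorem}

Call a class $f=H^k\prod_r\psi^{m_r}(TX\otimes\C)$ with all $m_r\geq1$ \emph{admissible} if $|k|\leq\eps n/10$ and $\sum_rm_r\leq n^{0.98}$. Its character at $p_i$ is $f_i=t^{ka_i}\prod_r\tau_i(t^{m_r})$. The index twisted by $f$ need not vanish, because $w_i$ may be small at some fixed points. We remove those points with an auxiliary polynomial.

\begin{proposition}\label{prop:vanish}
There are a non-empty set $A\subseteq\{0,\dots,n\}$ and a polynomial $J\in\Q[t][h]$ of degree $o(n)$ in $h$, with $J(t^{a_i})\neq0$ for $i\in A$, such that
\begin{equation}\label{eq:CB}
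\sum_{i\in A}\frac{J(t^{a_i})}{e_i}\,f_i=0\qquad\text{for every admissible }f.
\end{equation}
\end{proposition}

\begin{proof}
Consider the thresholds $\theta=2^sn^{0.99}L$ with $0\leq s\leq(\log_2n)/200$. The sum over all these $\theta$ of $\sum_{w_i<\theta}w_i/\theta$ is at most $2(n+1)$. So we can choose one with
\[
\sum_{w_i<\theta}w_i=O(\theta n/\log n).
\]

Divisibility by $e_i$ in $\Q[t,t^{-1}]$ amounts to $w_i$ linear conditions. By counting dimensions, there is $J\neq0$ of degree at most $\theta/10$ in $t$ and $O(n/\log n)$ in $h$, such that $e_i$ divides $J(t^{a_i})$ whenever $w_i<\theta$.

By \eqref{eq:index}, the sum $\sum_{w_i\geq\theta}J(t^{a_i})f_i/e_i$ is then a Laurent polynomial. If $w_i\geq\theta$, the exponents of $t^{\sigma a_i}J(t^{a_i})f_i$ are bounded in absolute value by
\[
\frac{\eps n}{5}|a_i|+\frac\theta{10}+n^{0.98}L<\frac{w_i}2.
\]
So the sum tends to zero as $t\to0$ and as $t\to\infty$, and therefore vanishes.

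Let $A=\{i:w_i\geq\theta,\ J(t^{a_i})\neq0\}$. More than $\eta n$ indices have $|a_i|>\eta L/2$, and these have $w_i\geq\theta$ by \eqref{eq:hyp}. Since $J$ has $o(n)$ roots, $A$ is non-empty.
\end{proof}

\subsection{Construction of a Laurent Model}

The relation \eqref{eq:CB} extends to $\Omega$-linear combinations of admissible classes. For $m\geq1$, a superscript $[m]$ denotes the $\C$-linear automorphism $z^r\mapsto m^rz^r$ of $\Omega$. It sends $t$ to $t^m$, and we let it act on polynomials through their coefficients.

\begin{proposition}\label{prop:model}
There is a Laurent model $R$ on a set $S$, with slopes of size $O(n^{0.08})$ and with the following property. For some $S'\subseteq S$ with $|S'|\gg n$, and some non-zero $I(u)=\sum_\lambda b_\lambda e^{\lambda u}$ with $b_\lambda\in\Omega$ and $\lambda\in\frac1q\Z$ of size $o(n)$,
\begin{equation}\label{eq:piece}
\sum_{i\in S'}\frac{I(a_iz)\,e^{ka_iz}}{e_i}=0\qquad\text{for all }k\in\tfrac1q\Z\text{ with }|k|\leq\eps n/20.
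\end{equation}
\end{proposition}

\begin{proof}
Let $M=\lfloor n^{0.05}\rfloor$, and choose $\xi_1,\dots,\xi_M\in\C$ algebraically independent over $\Q$. Consider the distinct points
\[
P_i=(h_i,y_i)=\Bigl(t^{a_i},\ \sum_{m=1}^M\xi_m\tau_i^{[m]}\Bigr)\in\Omega^2,\qquad i\in A.
\]

\emph{Step 1: a curve of low degree.}
Some non-zero polynomial of degree at most $\lceil\sqrt{n+1}\,\rceil$ in each variable vanishes at all the $P_i$. Take one with the fewest irreducible factors, and write it as $FF_1$ with $F$ irreducible. The set $A_1=\{i\in A:F_1(P_i)\neq0\}$ is non-empty. Its points lie on the curve $C\subset\mathbb P^1\times\mathbb P^1$ defined by $F$. Let $\alpha$ and $\beta$ be the degrees of $F$ in $h$ and in $y$.

Put $d_1=\lfloor\eps n/20\rfloor$ and $d_2=\lfloor n^{0.92}\rfloor$. Applying \eqref{eq:CB} to multiples of $F_1$ shows that the points of $A_1$ fail to impose independent conditions on sections of $\mathcal O(d_1,d_2)$. These sections surject onto $H^0(C,\mathcal O_C(d_1,d_2))$. So $H^1(C,\mathcal F)\neq0$, where $\mathcal F\subset\mathcal O_C(d_1,d_2)$ is the subsheaf vanishing at those points.

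The sheaf $\mathcal F$ is torsion-free of rank one, of degree $d_1\beta+d_2\alpha-|A_1|$. By Serre duality this degree is at most $\deg\omega_C\leq2\alpha\beta$. Since $\alpha=O(\sqrt n)$, we get $|A_1|\geq d_1\beta/2+d_2\alpha$. The case $\beta=0$ is excluded because the $h_i$ are distinct. Hence
\[
1\leq\beta=O(1),\qquad\alpha=O(n^{0.08}),\qquad|A_1|\gg n.
\]

\emph{Step 2: the Adams operations as functions on $C$.}
Let $\Sigma\subset\Omega$ be the set of roots of the resultant of $F$ and $F_y$ with respect to $y$. Then $|\Sigma|=O(n^{0.08})$. Over $\Omega\setminus\Sigma$, the map $h$ is finite and unramified on $C$, and $F_y\neq0$. Put $A_2=\{i\in A_1:h_i\notin\Sigma\}$.

Choose derivations $\partial_m$ of $\C$ with $\partial_m\xi_l=\delta_{ml}$, and extend them coefficientwise to $\Omega$. They annihilate $h_i$ and $\tau_i^{[l]}$, which lie in $\Q[[z]]$. Applying $\partial_m$ to $F(P_i)=0$ gives
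\[
\tau_i^{[m]}=g_m(P_i)\quad(i\in A_2),\qquad\text{where }g_m=-(\partial_mF)/F_y\in\Omega(C).
\]
Each $g_m$ has degree at most $2\alpha\beta$ and is regular over $\Omega\setminus\Sigma$.

Let $G$ be an irreducible polynomial with $G(h,g_1)=0$. Its degree $q$ in the second variable is at most $\beta$, and its degree in $h$ is $O(n^{0.08})$. Applying $[m]$ to $G(h_i,\tau_i)=0$ shows that $G^{[m]}(h^m,g_m)$ vanishes at $P_i$ for all $i\in A_2$. This function has degree $O(n^{0.13})$ on $C$, so
\begin{equation}\label{eq:adams}
G^{[m]}(h^m,g_m)=0\qquad(1\leq m\leq M).
\end{equation}

\emph{Step 3: $g_1$ is a Laurent polynomial in $h^{1/q}$.}
Suppose that for some $b\in\Omega^\times$, not all roots $y$ of $G(h,y)$ lie in $\Omega[[h-b]]$. Let $m\in(M/2,M]$ be prime. Since $m$ is coprime to $q$, the polynomial $G^{[m]}(h^m,y)$ is irreducible over $\Omega(h)$. By \eqref{eq:adams}, its roots are the conjugates of $g_m$.

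Let $b_1$ be any $m$-th root of $b^{[m]}$. The map $h\mapsto h^m$ is unramified at $b_1$, so not all conjugates of $g_m$ lie in $\Omega[[h-b_1]]$. Therefore $b_1\in\Sigma$.

Thus $\Sigma$ contains a coset of the group of $m$-th roots of unity for each such prime $m$. Cosets belonging to different primes share at most one point. So $|\Sigma|\gg M^2/\log M$, which contradicts $|\Sigma|=O(n^{0.08})$.

Hence $\Omega(h,g_1)/\Omega(h)$ is unramified, and $g_1$ is regular, away from $0$ and $\infty$. It follows that $\Omega(h,g_1)=\Omega(Z)$ with $Z^q=h$, and that $g_1=\rho(Z)$ for a Laurent polynomial $\rho$ with exponents $O(n^{0.08})$.

Put $Z_i=e^{a_iz/q}$. For $i\in A_2$ we have $\tau_i=\rho(\zeta Z_i)$ for some $q$-th root of unity $\zeta$. After rescaling $Z$, we may assume that $\zeta=1$ occurs for at least $|A_2|/q$ indices. Set
\[
R(u)=\rho(e^{u/q}),\qquad S=\{i:\tau_i=\rho(Z_i)\},\qquad S'=S\cap A.
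\]

\emph{Step 4: a relation supported on $S'$.}
The expression
\[
F_1(P_i)\prod_{b\in\Sigma}(h_i-b)\prod_{\zeta^q=1,\ \zeta\neq1}\bigl(\tau_i^{[q]}-\rho^{[q]}(\zeta h_i)\bigr)
\]
vanishes for $i\in A\setminus S'$. On $S'$ we have $\tau_i^{[m]}=\rho^{[m]}(Z_i^m)$. So there the expression equals $I_1(Z_i)$, for a Laurent polynomial $I_1$ with exponents $O(n^{0.63})$. We have $I_1\neq0$, because $S'$ meets $A_1$ and $\rho(\zeta Z)\neq\rho(Z)$ for $\zeta\neq1$.

The powers $1,\rho,\dots,\rho^{q-1}$ form a basis of $\Omega(Z)$ over $\Omega(h)$. By Cramer's rule there is a non-zero $\Delta\in\Omega[h^{\pm1}]$ such that each $\Delta Z^l$ with $0\leq l<q$ is a combination of these powers over $\Omega[h^{\pm1}]$. All exponents involved are $O(n^{0.08})$.

Now apply \eqref{eq:CB} to the expression above, multiplied by $\Delta(h_i)Z_i^l$ written in this way and by a power of $h_i$. Only admissible classes occur. We obtain \eqref{eq:piece} with $I(u)=J(e^u)\Delta(e^u)I_1(e^{u/q})$.
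\end{proof}

\subsection{The Model Covers Almost All Fixed Points}

We let $z\to0$ in \eqref{eq:piece}. The following lemma describes the limit.

\begin{lemma}\label{lem:ode}
Fix $\delta>0$. Let $\Phi\in\C((u))$ have a pole of order between $1$ and $n+1$, and suppose that
\[
\frac{\Phi'}{\Phi}=\frac ju+\frac VU,\qquad\Res_{u=0}e^{ku}\Phi=0\quad\text{for }k\in\tfrac1q\Z,\ |k|\leq\delta n.
\]
Here $j\in\C$, and $U\neq0$ and $V$ are combinations of $e^{\lambda u}$ with $\lambda\in\frac1q\Z$ and $|\lambda|\leq b=o(n)$. Then $j$ is an integer with $0\leq j<\lceil2/\delta\rceil$, and $(U/u)^j\Phi$ is a rational function of $Z=e^{u/q}$ whose only pole on $\mathbb P^1$ is $Z=1$.
\end{lemma}

\begin{proof}
Put $l=\lceil2/\delta\rceil$ and $\Phi_s=(U/u)^s\Phi$. The residue of $e^{ku}\Phi$ is a non-zero polynomial in $k$, of degree one less than the order of the pole. So that order is at least $\delta n$. As $U$ vanishes to order $o(n)$, every $\Phi_s$ with $0\leq s\leq l$ has a pole.

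We have
\[
(U\Phi_s)'=\bigl((s+1)U'+V\bigr)\Phi_s+(j-s)\Phi_{s+1}.
\]
Integrating by parts and using induction, we find that $\Res e^{ku}\Phi_s=0$ for $|k|\leq\delta n-sb$, provided that $j\notin\{0,\dots,s-1\}$.

Suppose that $j\notin\{0,\dots,l-1\}$. The non-zero polynomial $\Res e^{ku}\Phi_l$ has degree at most $n+l$. For $0\leq s\leq l$, its $s$-th derivative in $k$ is $\Res e^{ku}U^s\Phi_{l-s}$. So it has a zero of multiplicity $l+1$ at each integer $k$ with $|k|\leq\delta n/2$. This is more zeros than its degree allows. Hence $j\in\{0,\dots,l-1\}$.

Let $\Psi=\Phi_j$ and $p(k)=\Res e^{ku}\Psi$. Then $U\Psi'=(V+jU')\Psi$. The series
\[
\Psi^*=\frac1q\sum_{k\in\frac1q\Z,\ k\geq0}p(k)Z^{-qk}
\]
is the expansion at $\infty$ of a rational function whose only pole is $Z=1$. This function has the same principal part as $\Psi$ at $u=0$, and its expansion at $Z=0$ is $-\frac1q\sum_{k<0}p(k)Z^{-qk}$. All three facts are clear for $p=1$, and follow in general by differentiating in $u$.

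Thus $\Psi^*$ vanishes to order at least $q\delta n/2$ at $Z=0$ and at $Z=\infty$. The rational function $U(\Psi^*)'-(V+jU')\Psi^*$ therefore vanishes at $0$ and $\infty$. It has no pole at $Z=1$, since $\Psi^*-\Psi$ is regular there. So it is zero. Hence $\Psi^*/\Psi$ is constant, and comparing principal parts gives $\Psi=\Psi^*$.
\end{proof}

\begin{proposition}\label{prop:size}
For the model of Proposition \ref{prop:model}, the $\gamma_\lambda$ are integers with $|\gamma_\lambda|\leq n^2$, and $|S|\geq n-o(n)$.
\end{proposition}

\begin{proof}
Let $\mathcal A(u,z)\in\Q[[u,z]]$ represent $e^{\sigma u}$ times the equivariant $\hat A$-class. Then $1/e_i=\mathcal A(a_iz,z)/(z^n\pi_i)$.

Rescale $I$ so that its coefficients have no pole and its restriction $I_0(u)$ to $z=0$ is non-zero. Let $\nu=o(n)$ be the number of terms of $I$. Then $I_0$ vanishes at $0$ to order less than $\nu$.

Choose a monic polynomial $P(a)=\prod_{l=1}^d(a-\alpha_l)$ with $d\leq\nu$, such that the numbers
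\[
m_r=\sum_{i\in S'}\frac{P(a_i)a_i^r}{\pi_i}
\]
vanish for $0\leq r<\nu$. Since $|S'|>\nu$, there is a least $r_0$ with $m_{r_0}\neq0$, and $\nu\leq r_0<|S'|$.

Write $\prod_l(e^u-e^{\alpha_lz})=B(u,z)\prod_l(u-\alpha_lz)$. Here $B\in\C[[u,z]]$ and $B(u,0)=((e^u-1)/u)^d$. The left side is a polynomial in $e^u$ over $\Omega$ of degree $o(n)$, so \eqref{eq:piece} gives
\[
\sum_{i\in S'}\frac{P(a_i)}{\pi_i}\,\bigl(e^{ku}\mathcal AIB\bigr)\Big|_{u=a_iz}=0\qquad\bigl(k\in\tfrac1q\Z,\ |k|\leq\eps n/30\bigr).
\]
Divide by $z^{r_0}$ and set $z=0$. It follows that the coefficient of $u^{r_0}$ in $e^{ku}\mathcal A(u,0)I_0(u)B(u,0)$ vanishes. Since $r_0<|S|$, we may substitute \eqref{eq:Ahat}. We get $\Res e^{ku}\Phi=0$ for
\[
\Phi=\frac{e^{\sigma u}I_0(u)}{u^{r_0+1}}\Bigl(\frac{e^u-1}u\Bigr)^d\prod_{\lambda>0}\Bigl(\frac{\lambda u/2}{\sinh(\lambda u/2)}\Bigr)^{\gamma_\lambda}.
\]
This series has a pole, because $r_0\geq\nu$. So Lemma \ref{lem:ode} applies, with
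\[
j=\sum_{\lambda>0}\gamma_\lambda-d-r_0-1,\qquad U=I_0(u)(e^u-1)\prod_{\lambda}(e^{\lambda u}-1),
\]
where the last product is over the positive slopes. In particular $j=O(1)$, so
\begin{equation}\label{eq:rank}
\sum_{\lambda>0}\gamma_\lambda\leq|S|+o(n).
\end{equation}

The lemma also shows that $\Psi=(U/u)^j\Phi$ is a rational function of $Z$ of degree $O(n)$. Up to a constant and a power of $Z$, it equals $E(Z)\prod_{\lambda>0}(Z^{q\lambda}-1)^{-\gamma_\lambda}$, where $E=U^jI_0\,(Z^q-1)^d$ is a Laurent polynomial of degree $o(n)$. Take the residue of $d\Psi/\Psi$ at a primitive $m$-th root of unity $\zeta$. This gives
\[
\sum_{\lambda>0,\ m\mid q\lambda}\gamma_\lambda=\ord_\zeta E-\ord_\zeta\Psi,
\]
which is an integer of size $O(n)$. By M\"obius inversion, the $\gamma_\lambda$ with $\lambda\neq0$ are integers of size $O(n^{1.08})$. Since $\sum_\lambda\gamma_\lambda=2n$, the number $\gamma_0$ is an integer of size $O(n)$.

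Lemma \ref{lem:arith}(a) now shows that the left side of \eqref{eq:rank} equals $n+1$.
\end{proof}

\subsection{A Bound for the Slopes}

\begin{proposition}\label{prop:slopes}
All slopes of the model of Proposition \ref{prop:model} have absolute value less than $6$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the largest absolute value of a slope, and suppose that $\Lambda\geq6$. Put $m=2q\Lambda+1=O(n^{0.08})$.

Choose $m$ indices in $S$ whose Hopf weights lie in an interval of length $O(mL/n)$, and solve $\tau_i=\sum_\lambda c_\lambda t^{\lambda a_i}$ for the $c_\lambda$. Each $c_\lambda$ is a Laurent polynomial in $t^{1/q}$ divided by $\prod_{i<j}(t^{a_i/q}-t^{a_j/q})$, the product being over the chosen indices. This denominator has length $O(m^3L/n)=o(L)$. Since $\tau_i(t^{-1})=\tau_i(t)$, uniqueness gives $c_{-\lambda}(t)=c_\lambda(t^{-1})$.

Expand $c_\lambda=\sum_{\mu\leq d_\lambda}c_{\lambda\mu}t^\mu$ at $t=\infty$, with leading exponent $d_\lambda$. By the above, $c_\Lambda$ and $c_{-\Lambda}$ are both non-zero, and
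\begin{equation}\label{eq:deg}
d_\Lambda+d_{-\Lambda}\geq-o(L).
\end{equation}

The convex function $\max_\lambda(d_\lambda+\lambda a)$ has at most $m$ break points. At every other $a_i$ with $i\in S$ it equals $\deg\tau_i$, which is at most $L$. By \eqref{eq:deg} and Proposition \ref{prop:size}, all but $o(n)$ Hopf weights lie in an interval of length $(2+o(1))L/\Lambda$. They are not $\eta$-concentrated, so $\Lambda=O(1)$.

Now suppose that an interval $B$ of length $\ell\geq\eta L$ contains all but $o(n)$ Hopf weights. We claim that some interval of length $\ell/2$ does too. Let $\cL$ be the set of affine functions
\[
a\longmapsto(a_l-a)/d,\qquad a_l\notin B,\quad d\in\Z,\quad0<|d|\leq1/\eta.
\]
Then $|\cL|=o(n)$. If $a_i\in B$, every weight at $p_i$ exceeding $\ell$ is the value at $a_i$ of a member of $\cL$, by Lemma \ref{lem:petrie}.

From the series $\sum c_{\lambda\mu}t^{\mu+\lambda a}$, delete the terms whose exponent, as a function of $a$, belongs to $\cL$. Let $d'_\lambda$ be the largest remaining $\mu$ for the slope $\lambda$, or $-\infty$ if there is none. Put $\varphi(a)=\max_\lambda(d'_\lambda+\lambda a)$. Members of $\cL$ have slope at most $1$ in absolute value, so $d'_{\pm\Lambda}=d_{\pm\Lambda}$.

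Let $i\in S$ be such that $a_i\in B$, $\varphi(a_i)>\ell$, and $a_i$ is not a break point of $\varphi$. At $a=a_i$ the remaining series has leading exponent $\varphi(a_i)$. It also equals $\tau_i$ minus the deleted terms. So $\varphi(a_i)$ is the value at $a_i$ of a member of $\cL$. Thus one of the $O(1)$ functions $d'_\lambda+\lambda a$, none of which lies in $\cL$, meets a member of $\cL$ at $a_i$. This happens for only $o(n)$ indices $i$.

Hence $\varphi(a_i)\leq\ell$ for all but $o(n)$ indices. By \eqref{eq:deg}, these $a_i$ lie in an interval of length $(2\ell+o(L))/\Lambda\leq\ell/2$. This proves the claim.

Starting from $\ell=L$ and applying the claim $O(1)$ times, we find that the Hopf weights are $\eta$-concentrated. This is a contradiction.
\end{proof}

Propositions \ref{prop:size} and \ref{prop:slopes} show that the model is good. This proves Proposition \ref{prop:disp}, and with it Theorem \ref{thm:main}.

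\section{Applications}\label{sec:app}

\subsection{Actions Comparable with the Linear Model}

The linear action on $\C P^n$ with Hopf weights $a_0,\dots,a_n$ has tangent weights $|a_i-a_j|$ at the $i$-th fixed point.

\begin{corollary}
Let $X$ be a cohomology $\C P^n$ with $n\geq n_0(\eps)$, carrying a smooth circle action with isolated fixed points. If
\[
\sum_jw_{ij}\geq\eps\sum_j|a_i-a_j|\qquad\text{for all }i,
\]
then $p(X)=(1+x^2)^{n+1}$.
\end{corollary}

\begin{proof}
If $c$ is the mean of the $a_j$, then $\sum_j|a_i-a_j|\geq(n+1)|a_i-c|$. So Theorem \ref{thm:main} applies.
\end{proof}

\subsection{An Extension of Hattori's Theorem}

\begin{corollary}\label{cor:complex}
Let $X$ be a cohomology $\C P^n$ with $n\geq n_0(\eps)$. Suppose that a smooth circle action with isolated fixed points preserves an almost-complex or stably complex structure with $c_1=\kappa x$ and $|\kappa|\geq\eps n$. Then $p(X)=(1+x^2)^{n+1}$.
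\end{corollary}

\begin{proof}
The equivariant first Chern class is $\kappa u+\mu z$ for some $\mu$. Restricting to $p_i$ gives $\sum_j\pm w_{ij}=\kappa a_i+\mu$ for suitable signs. So the action has index at least $|\kappa|$.
\end{proof}

\begin{remark}
Every $\kappa$ with $|\kappa|\leq n+1$ and $\kappa\equiv n+1\pmod2$ arises from a stably complex structure invariant under a linear action. To see this, conjugate some of the line bundles in $T\C P^n\oplus\C\cong H^{\oplus(n+1)}$.
\end{remark}

The induction method of \cite[Section 7]{GMW} carries Corollary \ref{cor:complex} over to proper actions. Let $G$ be an almost-connected Lie group with maximal compact subgroup $K$. By \cite{Abels}, a proper cocompact $G$-manifold has the form $M=G\times_KY$ for a closed $K$-manifold $Y$, and is diffeomorphic to $Y\times\R^{\dim G/K}$. A $K$-invariant almost-complex structure on $Y$ and a $G$-invariant one on $G/K$ together induce one on $M$.

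\begin{corollary}
Let $M=G\times_KY$ carry such a structure, and suppose that $M$ is homotopy equivalent to $\C P^n$ with $n\geq n_0(\eps)$. Suppose that a maximal torus of $K$ has finitely many fixed points in $Y$. If $c_1(M)=\kappa x$ with $|\kappa|\geq\eps n$, then $p(M)=(1+x^2)^{n+1}$.
\end{corollary}

\begin{proof}
The inclusion $Y\subset M$ is a homotopy equivalence, and its normal bundle is trivial as a complex bundle. Some circle in the maximal torus has the same fixed points in $Y$ as the torus. Apply Corollary \ref{cor:complex} to this circle.
\end{proof}

\end{document}
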